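\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}_2}

\begin{document}

\title{Comparison of degree distributions of low-density generator-matrix codes for lossy compression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the typical distortions of irregular low-density generator-matrix (LDGM) ensembles
under optimal encoding, without any replica ansatz.
At fixed mean degrees, lowering the generating function of the bit or check degree distribution
on $[-1,1]$ never increases the distortion.
Hence a regular ensemble with even degrees is optimal among all even-degree ensembles of the same rate and density.
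With odd degrees an irregular ensemble can be strictly better,
but at each rate it saves only a bounded number of edges per source bit.
\end{abstract}

\section{Introduction}

LDGM codes compress a binary source close to the rate-distortion bound
with a decoder that only multiplies by a sparse matrix.
Encoders based on message passing have been developed for them \cite{Murayama,WM,AMV}.

Their performance under optimal encoding has been studied in several ways.
Murayama and Okada treated regular matrices by the replica method \cite{MO}.
Mimura extended the calculation to arbitrary bit and check degree distributions,
under a frozen one-step replica symmetry breaking (1RSB) ansatz \cite{Mimura}.
He obtained slightly smaller distortions for two irregular ensembles than for the regular one,
and raised the problem of optimizing the distributions.
Further cavity calculations appear in \cite{BBCR}.
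Rigorous upper bounds were given by Martinian and Wainwright \cite{MW},
and lower bounds by Dimakis et al.\ \cite{DWR} and by Kudekar and Urbanke \cite{KU}.
For Poissonian bit degrees and an even check degree,
the free energy is now known to equal the M\'ezard--Parisi variational formula \cite{Panchenko,OpenAI}.

To our knowledge, these works give no general rule for deciding which of two ensembles
with the same rate and number of edges is better.
In this paper we prove such a rule, valid at all finite mean degrees (Theorem \ref{th:main}).
It solves the optimization problem for even degrees, where irregularity never helps.
We then show that the gain from arbitrary degrees is bounded (Theorems \ref{th:poisson} and \ref{th:bounded}),
and that odd bit degrees do give a gain (Theorem \ref{th:parity}).
An even--odd effect was observed numerically in spin glasses on regular graphs by Boettcher \cite{Boettcher}.

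Our main tool is the interpolation method \cite{GT,FL,BGT},
in the form that Salez gave it for prescribed degrees \cite{Salez}.
We apply it inside the nodes.
A check or a bit is cut into two halves, and rejoining them is treated as a two-body interaction.
This requires no convexity assumption on the rest of the graph.

\section{Background}

The source word $x$ is uniform on $\F^M$ and is described by a word $z\in\F^N$.
The rate is $R=N/M$, and the distortion is the fraction of source bits reproduced incorrectly.
We write $|\cdot|$ for Hamming weight and $H$ for binary entropy in nats.
For $0<R<1$, every code has mean distortion at least $p=p(R)\in(0,1/2)$, where
\begin{equation}
  H(p)=(1-R)\ln 2 .
\end{equation}
This is the Shannon bound \cite{CT}. We also put
\begin{equation}
  y=H'(p)=\ln\frac{1-p}{p},\qquad B=2\sqrt{p(1-p)},\qquad \psi(d)=\frac{B^d}{\sqrt{1+d}} .
\end{equation}
A subscript $t$ on these quantities means that $p$ is replaced by $t$.

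\section{Lossy compression scheme}

Given an $M\times N$ binary matrix $A$, the decoder outputs $Az$.
The encoder minimizes the \emph{energy} $|x+Az|$.
Minimizers are called ground states, and the minimum is denoted by $U$.
Row $\mu$ is \emph{violated} by $z$ if $(x+Az)_\mu=1$.

Rows are also called checks, and columns are called bits.
Check $\mu$ has $K_\mu$ sockets and bit $i$ has $C_i$ sockets, with $\sum K_\mu=\sum C_i=E$.
The two sets of sockets are matched uniformly at random,
and $A_{\mu i}$ is the number of edges between $\mu$ and $i$ modulo two.
Degree zero is allowed.

We identify a sequence $f=(f_d)_{d\ge0}$ with its generating function, and set
\[
  f(q)=\sum_d f_dq^d,\qquad \|f\|=\sum_d(1+d)|f_d| .
\]
Let $P_K,P_C$ be distributions with finite positive means $\bar K,\bar C$.
The ensemble $(P_K,P_C)$ is obtained by letting $M\to\infty$
while the empirical degree distributions converge to $P_K$ and $P_C$ in this norm.
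Its rate is $R=\bar K/\bar C$, and its distortion is $D_M=\E U/M$.
Changing a source bit or exchanging two edges changes $U$ by at most two.
By Azuma's inequality, $U/M$ therefore deviates from $D_M$ by a fixed amount
only with exponentially small probability.
So $D_M$ is the typical performance.
The next lemma shows that the choice of degree lists affects it only by $o(1)$.

\begin{lemma}\label{le:cont}
Let $u_d,v_d$ and $u'_d,v'_d$ count the checks and bits of degree $d$ in two systems.
Then $|\E U-\E U'|\le 3(\|u-u'\|+\|v-v'\|)$.
\end{lemma}

\begin{proof}
Let $T=\|u-u'\|+\|v-v'\|$.
In each system, break the nodes that have no counterpart in the other into nodes of degree one.
Only rows belonging to or touching these nodes change, so the total effect is at most $T$.
The two systems now differ by at most $T$ pairs, each consisting of a bit and a check of degree one.
To insert such a pair, join the new bit to a uniformly chosen check socket,
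and join the former partner of that socket, if any, to the new check.
This keeps the matching uniform and affects at most two rows.
\end{proof}

For two ensembles we write $\mathcal E'\preceq\mathcal E$ if
$\limsup_M[D_M(\mathcal E')-D_M(\mathcal E)]\le0$,
and $\mathcal E'\prec\mathcal E$ if the inequality is strict.
We do not need to assume that $D_M$ converges.
The \emph{balanced} distribution $\langle s\rangle$ has mean $s$ and is supported on $\{\lfloor s\rfloor,\lceil s\rceil\}$.
For integers $K$ and $C$, the ensemble $(\langle K\rangle,\langle C\rangle)$ is the regular one.

\section{Analysis}

\subsection{Regrouping of sockets}

Fix a graph with two disjoint sets $V_+,V_-$ of $2n$ nodes each, of degrees at most $\Delta$, where $\Delta\ge1$.
These nodes are either all checks or all bits, and we call them \emph{halves}.
To \emph{fuse} two halves is to replace them by one node carrying all their edges.
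Let $\Phi_{\rm in}$ be the mean of $U$ when the halves are fused along uniform pairings within $V_+$ and within $V_-$.
Let $\Phi_\times$ be its mean when they are fused along a uniform bijection from $V_+$ to $V_-$.
Both means include the average over the source.

\begin{lemma}\label{le:fuse}
$\Phi_\times\le\Phi_{\rm in}+O(\Delta\sqrt{n\ln n})$.
\end{lemma}

\begin{proof}
Consider a partial pairing.
An unpaired half-check is omitted from the energy, and an unpaired half-bit is a variable of its own.
Let $S_s$ be the set of words of energy at most $U+s$.
We compute the mean cost of fusing two more halves $h,h'$.

For checks, a row with a fresh source bit is added.
It raises $U$ by one exactly when every ground state violates it.
Write $h\sim_0h'$ if the parities read by $h$ and $h'$ have a constant sum on $S_0$.
The mean cost is $\frac12\Prob(h\sim_0h')$.

For bits, the constraint $z_h+z_{h'}=0$ is imposed.
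Its mean cost equals that of the constraint $z_h+z_{h'}=1$,
because adding column $h'$ to the source exchanges the two.
Write $h\sim_sh'$ if $z_h+z_{h'}$ is constant on $S_s$.
One of the two constraints costs nothing.
The other costs the number of integers $s\ge0$ with $h\sim_sh'$,
which is at most $\Delta$, since one can flip $z_h$.
The mean cost is therefore $\frac12\sum_{s<\Delta}\Prob(h\sim_sh')$.

Each $\sim_s$ is an equivalence relation.
Let $\rho^s_\pm$ be the law of the class of a uniform unpaired half in $V_\pm$.
Let $F(\alpha,\beta,\gamma)$ be the mean of $U$ for a uniform partial pairing
with $\alpha$ pairs in $V_+$, $\beta$ pairs in $V_-$ and $\gamma$ pairs across.
If at least $\ell\ge2$ halves remain in each set, then
\begin{align}
  &\tfrac12F(\alpha+1,\beta,\gamma)+\tfrac12F(\alpha,\beta+1,\gamma)-F(\alpha,\beta,\gamma+1)\nonumber\\
  &\hspace{8em}=\tfrac14\,\E\sum_s\|\rho_+^s-\rho_-^s\|_2^2+O(\Delta/\ell).
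  \label{eq:square}
\end{align}
Here $s=0$ for checks and $0\le s<\Delta$ for bits.
The error comes from sampling without replacement.

Take $\ell=\lceil2\sqrt{n\ln n}\rceil$ and start from $(0,0,2n-2\ell)$.
At each step decrease $\gamma$ by one, and increase $\alpha$ or $\beta$ according to a fair coin.
Stop when $\gamma=0$ or $|\alpha-\beta|=\ell$.
The numbers of unpaired halves are $2\ell\mp(\alpha-\beta)$, so (\ref{eq:square}) applies at every step.
Thus the mean of $F$ decreases by at most $O(\Delta n/\ell)$ in total.
By Hoeffding's maximal inequality the second stopping event has probability $O(1/n)$,
and all values of $F$ lie within $O(\Delta n)$ of each other.
Completing the initial and final pairings costs $O(\Delta\ell)$, which proves the lemma.
\end{proof}

We restate this in terms of degrees.
Suppose that one side of the graph has $u_dM+o(M)$ nodes of degree $d$.
Let $c(q)$ be a nonzero real polynomial with $c(1)=0$.
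Write $c=c_+-c_-$ according to the signs of its coefficients, and let $\sigma=c_\pm(1)$.
Assume that $u\ge c_+^2+c_-^2$ coefficientwise.
Remove the nodes counted by $c_+^2+c_-^2$,
and group their sockets into sets $V_\pm$ with $2\sigma c_{\pm,a}M+o(M)$ halves of degree $a$.

By the law of large numbers, fusion within the sets restores the degree counts $c_+^2+c_-^2$,
while fusion across gives $2c_+c_-$.
In both cases the matching of sockets is uniform, since it is independent of the grouping.
Lemmas \ref{le:cont} and \ref{le:fuse} thus show that the move
\begin{equation}
  u(q)\ \longrightarrow\ u(q)-c(q)^2
  \label{eq:move}
\end{equation}
increases $\E U$ by at most $o(M)$, whatever the degrees on the other side are.

\subsection{Sums of squares}

The moves (\ref{eq:move}) generate every change that is nonnegative on $[-1,1]$.

\begin{lemma}\label{le:sos}
Suppose that $\|f\|<\infty$, $\sum f_d=\sum df_d=0$, and $f(q)\ge0$ on $[-1,1]$.
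Then $f$ is a limit in norm of finite sums of squares of polynomials that vanish at $q=1$.
\end{lemma}

\begin{proof}
Let $\xi_d=O(1+d)$ define a linear functional that is nonnegative on all such squares.
By the Hahn--Banach theorem it suffices to prove $\sum f_d\xi_d\ge0$.

Put $\xi''_d=\xi_d-2\xi_{d+1}+\xi_{d+2}$.
Testing on $(1-q)^2r(q)^2$, with $r$ any polynomial, shows that the matrix $(\xi''_{a+b})$ is positive semidefinite.
By Hamburger's moment theorem, $\xi''_d=\int q^d\,\nu(dq)$ for a positive measure $\nu$ on the real line.
Since the moments grow at most linearly, $\nu$ is supported on $[-1,1]$.
Summing twice, we get
\[
  \xi_d=\xi_0+d(\xi_1-\xi_0)+\int k_d\,d\nu,\qquad k_d(q)=\frac{q^d-1+d(1-q)}{(1-q)^2}.
\]
The polynomial $k_d$ is nonnegative on $[-1,1]$, and $\int k_d\,d\nu=O(1+d)$.
As $k_d(1)=d(d-1)/2$, the measure has no atom at $1$.
Fubini's theorem now gives
\[
  \sum_d f_d\xi_d=\int\frac{f(q)}{(1-q)^2}\,\nu(dq)\ge0. \qedhere
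\]
\end{proof}

\subsection{Addition of random edges}

To change the parity of a degree we need to add edges.
Let $D(A)$ be the mean distortion of a fixed matrix $A$.

\begin{lemma}\label{le:add}
Let $A'$ be a random $M\times N$ matrix such that the vectors $A'z$, $z\in\F^N$,
have at most $W$ different laws. For every fixed $A$,
\[
  \E D(A+A')\le D(A)+\sqrt{\ln W/(2M)} .
\]
\end{lemma}

\begin{proof}
Let $Z$ be a linear complement of $\ker A$,
and let $V$ contain one word of least weight from each coset of the image of $A$.
Then $(z,e)\mapsto Az+e$ is a bijection from $Z\times V$ to $\F^M$.
Draw $(z,e)$ uniformly and put $Y=(A+A')z+e$.
The mean distance from $Y$ to the new code is at most $\E|e|=MD(A)$.

We count collisions, as in the leftover hash lemma \cite{ILL}.
Two independent draws with the same $A'$ give the same $Y$ with probability
\[
  \E_{e'}\,2^{-M}\sum_{(z,e)\in Z\times V}\Prob(A'z=Az+e+e')\le W2^{-M},
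\]
because $Az+e+e'$ runs once through $\F^M$.
By Jensen's inequality, the relative entropy $I$ of $Y$ given $A'$ with respect to the uniform law has mean at most $\ln W$.
Marton's inequality \cite{Marton} couples $Y$ to a uniform word at mean Hamming distance at most $\sqrt{MI/2}$.
The claim follows.
\end{proof}

\section{Results and discussion}

\subsection{Basic results}

\begin{theorem}\label{th:main}
Let $(P_K,P_C)$ and $(P'_K,P'_C)$ have the same mean degrees.
If their generating functions satisfy
\[
  P'_K(q)\le P_K(q)\quad\text{and}\quad P'_C(q)\le P_C(q)\qquad\text{for all }q\in[-1,1],
\]
then $(P'_K,P'_C)\preceq(P_K,P_C)$.
\end{theorem}

\begin{proof}
We change one side at a time, from $P$ to $P'$. Let $f=P-P'$ and $\varepsilon>0$.
By Lemma \ref{le:sos} there is a finite sum $g=\sum_jc_j^2$ with $c_j(1)=0$ and $\|f-g\|<\varepsilon$.
Set $r_d=|f_d-g_d|+\delta\,1\{d\le\deg g\}$, with $\delta>0$ so small that $\|r\|<2\varepsilon$.
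Add nodes to turn $P$ into $P+r$, and balance the sockets with nodes of degree one on the other side.

For $0\le t\le1$ the sequence
\[
  P+r-tg=(1-t)P+tP'+r+t(f-g)
\]
is nonnegative, and its coefficients up to $\deg g$ are at least $\delta$.
For a large fixed $L$ we may therefore apply (\ref{eq:move}) with each $c_j/\sqrt L$ in turn, and repeat this $L$ times.
We arrive at $P+r-g$, having increased $\E U$ by at most $o(M)$.
The two ends of this path are within $3\varepsilon$ of $P$ and $P'$.
Apply Lemma \ref{le:cont} and let $\varepsilon\to0$.
\end{proof}

On the bit side the basic move is a strict improvement. The proof is in Appendix \ref{ap:strict}.

\begin{proposition}\label{pr:strict}
Let $R<1$ and let all checks have the same degree.
Moving equal positive masses of $P_C$ from two different even degrees $2a$ and $2b$ to the degree $a+b$
gives a strictly better ensemble.
\end{proposition}

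\begin{corollary}\label{co:even}
If $P_K$ and $P_C$ are supported on even integers, then
\[
  (\langle\bar K\rangle,\langle\bar C\rangle)\preceq(P_K,P_C).
\]
If only one of them is supported on even integers, that one may be balanced without loss.
If both are, and $\bar K<\bar C$ are even integers, the comparison is strict unless $P_C$ is regular.
\end{corollary}

\begin{proof}
Let $P$ be supported on even integers, with mean $s$. Convexity of $d\mapsto|q|^d$ gives
\[
  P(q)=P(|q|)\ge\langle s\rangle(|q|)\ge\langle s\rangle(q),
\]
so Theorem \ref{th:main} applies.
For strictness, first make the checks regular.
Write $C=\bar C$, and let $2\varepsilon>0$ be the mass of $P_C$ outside $C$.
Convexity of $d\mapsto q^d$ on the even integers gives
\[
  P_C(q)\ge(1-2\varepsilon)q^C+\varepsilon q^{C-2}+\varepsilon q^{C+2}.
\]
Apply Theorem \ref{th:main} and then Proposition \ref{pr:strict}.
\end{proof}

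The same argument balances the even part of an arbitrary distribution.
A search for optimal distributions may thus be restricted to those with at most one even degree on each side.

\subsection{Odd degrees}

We measure the benefit of irregularity by the number of edges it saves.
We start with ensembles that are Poissonian on one side, and write $\mathrm{Po}(s)$ for the Poisson law of mean $s$.

\begin{theorem}\label{th:poisson}
Let $P$ have mean $s$ and total mass $\theta\le1$ on the odd integers. At every rate $R$,
\begin{align*}
  \bigl(\langle s+\theta\rangle,\mathrm{Po}((s+\theta)/R)\bigr)&\preceq\bigl(P,\mathrm{Po}(s/R)\bigr),\\
  \bigl(\mathrm{Po}((s+\theta)R),\langle s+\theta\rangle\bigr)&\preceq\bigl(\mathrm{Po}(sR),P\bigr).
\end{align*}
\end{theorem}

\begin{proof}
By Lemma \ref{le:cont}, we may generate $(P,\mathrm{Po}(s/R))$ by letting each check socket choose an independent uniform bit.
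Give every check of odd degree one more such socket.
The added edges form a matrix $A'$ for which the law of $A'z$ depends only on $|z|$.
By Lemma \ref{le:add} the distortion rises by at most $o(1)$.
All check degrees are now even, and Corollary \ref{co:even} applies.

For the second statement exchange the two sides.
The law of $A'z$ then depends only on the number of new sockets in the support of $z$.
\end{proof}

For general distributions we use estimates of the distance to the Shannon bound.
With $J$ binomial with parameters $d$ and $t$, define
\[
  \pi_d(t)=\Prob(J>d/2)+\tfrac12\Prob(J=d/2),\qquad
  g_d(t)=\E\ln\bigl(1+e^{-y_t|d-2J|}\bigr).
\]
We omit the argument when $t=p$.
The number $\pi_d(t)$ is the error probability of a repetition code, so it also equals $\E(1+e^{y_t|d-2J|})^{-1}$.
Since $(1+w)\ln(1+w)/w$ increases with $w$, we obtain
\begin{equation}
  \pi_d\le g_d\le2\pi_d,\qquad\text{and}\qquad
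  g_d\le\frac{-\ln(1-p)}{p}\,\pi_d\quad\text{for odd }d.
  \label{eq:g}
\end{equation}
Binomial probabilities decrease geometrically above $d/2$.
Together with Stirling's formula this gives
\begin{equation}
  \pi_d=\Theta(\psi(d)),\qquad \E(2J-d)_+=O(\pi_d),\qquad \pi_{d+2}/\pi_d\to B^2,
  \label{eq:pi}
\end{equation}
uniformly for $p$ in compact subsets of $(0,1/2)$.
We also use the elementary identity $\pi_{2k}=\pi_{2k-1}$.
The following bounds are proved in Appendices \ref{ap:lower} and \ref{ap:upper}.
In them, $C$ has law $P_C$.

\begin{proposition}\label{pr:lower}
Every ensemble of rate $R<1$ satisfies $\liminf D_M\ge p+c\,\psi(\bar C)$, where $c>0$ depends only on $R$.
If all checks have the same degree, then $\liminf D_M\ge p+R\,\E\pi_C/y$.
\end{proposition}

\begin{proposition}\label{pr:upper}
Let $K\to\infty$, with $R$ in a compact subset of $(0,1)$.
Suppose that the check degrees lie in $\{K-1,K\}$,
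that the fraction of odd ones is zero or bounded away from zero,
and that all bit degrees are within $2$ of $\bar C$. Then
\[
  \limsup_M D_M\le p+(1+o_K(1))\,R\,\E g_C/y .
\]
\end{proposition}

\begin{theorem}\label{th:bounded}
For each $R\in(0,1)$ there is a constant $L$ such that
$(\langle K\rangle,\langle K/R\rangle)\prec(P_K,P_C)$
for every ensemble of rate $R$ and every even integer $K\ge\bar K+L$.
\end{theorem}

\begin{proof}
By Proposition \ref{pr:upper}, (\ref{eq:g}) and (\ref{eq:pi}), the first ensemble exceeds $p$ by
$O(\psi(K/R))=O(B^{L/R}\psi(\bar C))$.
For large $L$ this is smaller than the lower bound in Proposition \ref{pr:lower}.
\end{proof}

A positive saving does occur, and it persists at arbitrarily large degrees.

\begin{theorem}\label{th:parity}
Fix $R\in(0,1)$ and $\eta\in(0,1/2]$ such that
\begin{equation}
  \frac{-\ln(1-p)}{p}\,\bigl[1-\eta(1-2p)^2\bigr]<1 .
  \label{eq:cond}
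\end{equation}
Let $C$ be even and $K=\lfloor RC\rfloor$.
Consider the ensemble of rate $K/C$ with balanced check degrees and
$P_C(q)=(1-\eta)q^{C-1}+\eta q^{C+1}$.
For all large $C$ it is strictly better than the regular ensemble $(\langle K\rangle,\langle C\rangle)$,
although it has $(1-2\eta)K/C$ fewer edges per source bit.
\end{theorem}

\begin{proof}
The mean check degree is $K-(1-2\eta)K/C$, so Proposition \ref{pr:upper} applies.
Using (\ref{eq:g}), (\ref{eq:pi}), $\pi_{C-1}=\pi_C$ and $1-B^2=(1-2p)^2$, we find that
\[
  \bigl[(1-\eta)g_{C-1}+\eta g_{C+1}\bigr]/\pi_C
\]
is at most the left side of (\ref{eq:cond}) plus $o(1)$.
Compare with the second bound of Proposition \ref{pr:lower}.
\end{proof}

\subsection{Some typical constructions}

First, take the standard check-regular ensemble, whose bit degrees are $\mathrm{Po}(C)$,
and let $C>K$ be an odd integer.
The function $(e^{C(q-1)}-q^C)/(1-q)^2$ extends to a positive continuous function on $[-1,1]$.
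We may therefore move a small mass from the degrees $0$ and $2$ to the degree $1$ by Proposition \ref{pr:strict},
and then apply Theorem \ref{th:main}. This gives
\[
  (\langle K\rangle,\langle C\rangle)\prec(\langle K\rangle,\mathrm{Po}(C)).
\]
For $K=2$ it says that the $\pm J$ spin glass has a strictly lower ground state energy density
on a random regular graph of odd degree $C\ge3$ than on the Erd\H{o}s--R\'enyi graph of mean degree $C$.

Second, let $R=1/2$, so that $p=0.1100\ldots$.
Condition (\ref{eq:cond}) holds for $\eta\ge1/10$.
At large degrees an irregular ensemble can thus beat the regular one with $0.4$ fewer edges per source bit.
For $\eta=1/2$ the mean degrees agree, and $(q^{C-1}+q^{C+1})/2\ge q^C$ on $[0,1]$.
Hence the interval $[-1,1]$ in Theorem \ref{th:main} cannot be replaced by $[0,1]$.

Finally, consider the regular ensemble with $K=2$ and $C=4$.
Proposition \ref{pr:lower} gives
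\[
  \liminf D_M\ge p+\frac{3p^2-2p^3}{2y}>0.118 .
\]
The frozen 1RSB estimate in \cite{Mimura} is $0.116$.
Its error exceeds the difference of $0.001$ reported there between the regular and irregular examples,
so those estimates do not establish a ranking.
The two irregular examples contain odd degrees, and Theorem \ref{th:main} does not rank them either.

\section{Conclusions}

We have proved that the typical distortion of LDGM ensembles is monotone in the generating functions
of both degree distributions on $[-1,1]$.
Among even degrees, regular ensembles are optimal.
Odd degrees can help, by an amount equivalent to a bounded number of edges per source bit.

We have not computed the distortion itself at finite degrees.
The exact optimum when odd degrees are allowed also remains open.
In particular, we do not know whether irregular check degrees alone can ever improve on balanced ones.

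\appendix

\section{Strict improvement}\label{ap:strict}

We prove Proposition \ref{pr:strict}. Let $K$ be the check degree and let $a<b$.
Run the proof of Lemma \ref{le:fuse} with half-bits of degree $a$ in $V_+$ and of degree $b$ in $V_-$.
A half in $V_+$ can be flipped at cost at most $a$, so it is alone in its class for $\sim_{b-1}$.
The right side of (\ref{eq:square}) is therefore at least $\frac14\Prob(h\sim_{b-1}h')-o(1)$,
where $h,h'$ are distinct unpaired halves in $V_-$ and we also average over the graph.
There are $\Theta(M)$ steps.
It suffices to bound this probability below by a constant, uniformly over the steps.

Throughout, we add $L$ bits of degree two, where $L$ is a large constant,
and leave a uniform set of $2L$ bit sockets unmatched.
This changes $\E U$ by $O(L)$.
Each step is still a uniform matching model of rate $R+o(1)$.

At a given step, form a system $\mathcal S$ by replacing $h,h'$ with $b$ bits of degree two,
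each taking one socket from $h$ and one from $h'$.
Call these bits and the $L$ added ones \emph{marked}.
With probability $1-o(1)$ their sockets lead to $2(L+b)$ distinct rows.
Give those rows weight $w=1-1/(3L+3b)$ and all other rows weight one.
The total discount is less than one, so a minimizer of the weighted energy is a ground state.
Choose such a minimizer uniformly.
A marked bit is \emph{frustrated} if exactly one of its rows is violated.

Remove one marked bit and its two rows, obtaining a system $\mathcal S_0$.
Given $\mathcal S_0$, the $2K-2$ released sockets are a uniform sample of its unmatched sockets.
Let $S$ be the set of words whose weighted energy in $\mathcal S_0$ exceeds the minimum by less than one.
A uniform unmatched socket reads a function from $S$ to $\F$.
Let $\rho$ be the law of this function modulo constants.

Attach one fresh check of degree $K$ to unmatched sockets of $\mathcal S_0$.
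By exchangeability of checks and the Shannon bound,
a uniform weighted minimizer violates it with probability at least $p-o(1)$.
When that happens, and the new row has weight one, every word in $S$ violates it.
Hence $\E\rho^{*K}(0)\ge p-O(K^2/L)-o(1)$, where $*$ denotes convolution.
Every element of the group is its own inverse, so
\[
  \rho^{*(2K-2)}(0)=\|\rho^{*(K-1)}\|_2^2\ge\rho^{*K}(0)^2 .
\]
The two removed source bits are independent of $\mathcal S_0$.
For large $L$ it follows that, with probability at least $p^2/3$,
the sum of the two removed equations fails throughout $S$.
Satisfying both rows then costs at least one, whereas violating just one costs $w<1$.
So each marked bit of $\mathcal S$ is frustrated with probability at least $p^2/3$.

By exchangeability and Jensen's inequality, the $b$ bits formed from $h,h'$ are all frustrated
with probability at least $(p^2/3)^b-b^2/L$, which is positive for large $L$.
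Setting them all to zero then keeps the word a ground state.
Their previous values were uniform given the violated rows,
by the symmetry $(x,z)\mapsto(x+Az',z+z')$.
So, with conditional probability $2^{-b}$, all $b$ violations now lie on the sockets of $h$.

In that event, flipping $z_h$ gives energy $U(\mathcal S)-b$.
Every word with $z_h=z_{h'}$ is a word of $\mathcal S$ and has energy at least $U(\mathcal S)$.
Hence $h\sim_{b-1}h'$, as required. \qed

\section{Lower bounds}\label{ap:lower}

We prove Proposition \ref{pr:lower} by counting locally optimal words,
a standard refinement of the first moment method (see, e.g., \cite{GL}).

Delete $mM$ specified rows, which cannot increase $U$.
Condition on the remaining bit degrees $C'_i$. The remaining matching is uniform.
Let $\Prob_p$ be the law of an error pattern $e$ with independent Bernoulli($p$) entries on the remaining rows.
By the definition of $p$, every $e$ with $|e|\le DM$ satisfies
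\begin{equation}
  2^{N-(1-m)M}\le e^{M[y(D-p)+m\ln2+o(1)]}\,\Prob_p(e).
  \label{eq:first}
\end{equation}
The left side is the expected number of words with error pattern $e$.

In a ground state with the fewest ones, a bit without repeated edges has at most half of its rows violated,
and it is zero if exactly half are.
With high probability only $o(M)$ bits have repeated edges.
Summing over the possible sets of such bits costs a factor $e^{o(M)}$.
Let $w_i$ be $1$, $1/2$ or $0$ according as fewer than half, exactly half or more than half
of the sockets of bit $i$ lead to violated rows.
Counting only words with the stated property multiplies the left side of (\ref{eq:first}) by $\E\prod_iw_i$.

The sockets leading to violated rows form a uniform subset of a given size, and $\prod w_i$ decreases with this subset.
If its density is at least $t$, comparison with independent Bernoulli($t$) sockets gives
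\begin{equation}
  \E\prod_iw_i\le\exp\Bigl(-\sum_i\pi_{C'_i}(t)+o(M)\Bigr).
  \label{eq:local}
\end{equation}

If all checks have the same degree, take $m=0$.
The density is then $|e|/M$.
For fixed $t<p$, with high probability no word has $|e|<tM$, by (\ref{eq:first}).
Letting $t\uparrow p$ in (\ref{eq:local}), we see that $\Prob(U\le DM)\to0$ whenever $y(D-p)<R\,\E\pi_C$.
This is the second assertion.

In general, large checks must be removed first.
Order the checks by decreasing degree.
Let $m(\tau)$ be the limiting fraction of checks needed to hold the first $\tau N$ sockets.
We will choose a large $s$ and then a small $\varepsilon$, both depending only on $R$.
Put $C_0=2(s+1)/p$.
Let $\tau$ be the largest integer in $[0,\max(0,\bar C-C_0)]$ with $m(\tau)\le\varepsilon\psi(\bar C-\tau)$.
Delete these checks, and write $C'=\bar C-\tau$ and $\psi=\psi(C')$.
Then $m\le\varepsilon\psi$ and $\psi(\bar C)\le\psi\le1$.

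Suppose that $C'<C_0+1$. We use the counting idea of \cite{KU}.
At least half of the bits have remaining degree at most $2C_0+3$.
If $U\le DM$, flipping $\delta N$ of them gives at least $e^{NH(2\delta)/2+o(M)}$ words
of energy at most $DM+(2C_0+3)\delta N$.
By (\ref{eq:first}) this has vanishing probability unless
\[
  y(D-p)\ge R\bigl[\tfrac12H(2\delta)-y(2C_0+3)\delta\bigr]-\varepsilon\ln2 .
\]
The right side is a positive constant if $\delta$ and then $\varepsilon$ are small.

Suppose that $C'\ge C_0+1$.
For integers $1\le k\le C'-C_0$, maximality of $\tau$ gives
\[
  m(\tau+k)-m(\tau)\ge\varepsilon\psi\,(B^{-k}-1).
\]
Checks beyond the first $(\tau+k)N$ sockets thus have degree at most
$(1+o(1))kR/[\varepsilon\psi(B^{-k}-1)]$.
Sum over blocks of $N$ sockets, using the last of these bounds for the final blocks,
which hold at most $(C_0+1)N$ sockets.
The checks beyond the first $(\tau+1)N$ sockets then satisfy
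\[
  \sum K_\mu^2\le c_1C_0N/(\varepsilon\psi),\qquad c_1=c_1(R).
\]
Put $t=p-(s+1)/C'\ge p/2$.
By Hoeffding's inequality, the $\Prob_p$-probability that the density of violated sockets is below $t$
is at most $\exp[-2s^2\varepsilon\psi N/(c_1C_0)]$.
Since $C_0$ is linear in $s$, we can fix $s$ so that this is at most $e^{-2\varepsilon\psi M}$.

For the other patterns we use (\ref{eq:local}).
By (\ref{eq:pi}) and the convexity of $\psi_t$,
\[
  \sum_i\pi_{C'_i}(t)\ge c_2N\psi_t(C')\ge c_3N\psi ,
\]
where $c_2,c_3>0$ depend only on $R$ and $s$.
Choose $\varepsilon\le c_3R/2$.
Summing (\ref{eq:first}) over both kinds of patterns, we find that $\Prob(U\le DM)\to0$
whenever $y(D-p)<(2-\ln2)\varepsilon\psi$. \qed

\section{Upper bound}\label{ap:upper}

We prove Proposition \ref{pr:upper} by planting a solution and transferring it to a uniform source,
in the manner of \cite{AC}.
With $J$ binomial with parameters $C$ and $p$, put
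\[
  G=\E(2J-C)_+,\qquad \Lambda=\E\ln\bigl(1+e^{-y(C-2J)}\bigr)=\E g_C+yG .
\]
By (\ref{eq:g}) and (\ref{eq:pi}), $\Lambda=O(\E g_C)$, and $\Lambda$ is exponentially small in $K$.
Fix $\varepsilon>0$ and set $t=p+(1+\varepsilon)R\Lambda/y$.
Replacing $p$ by $t$ changes $G$ and $\Lambda$ by factors $1+o_K(1)$. Moreover,
\[
  \Gamma:=H(t)-H(p)=(1+\varepsilon+o_K(1))R\Lambda .
\]

Let $x=Az+e$, where $z$ is uniform and $e$ is uniform among words of weight $\lfloor tM\rfloor$.
Relative to a uniform source, the law of $(A,x)$ has density $e^{-M\Gamma+o(M)}Q$, where
\[
  Q=\#\{z':|e+Az'|=|e|\}.
\]
We claim that, for large $K$, we have $Q\le e^{M\Gamma+o(M)}$ with high probability.

Let $\omega$ be the fraction of sockets in the support of $z'$, and let $v=|1-2\omega|$.
There are only $E+1$ values of $\omega$.
In cases (i) and (ii) we let each check socket meet this support independently with probability $\omega$.
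This costs a polynomial factor.
The entries of $Az'$ are then independent, with means $\theta_\mu=[1-(1-2\omega)^{K_\mu}]/2$.

(i) Suppose that $v^{K-3}\le R/3$.
Each value of $Az'$ has probability at most $2^{-M}e^{Mv^{K-1}}$.
By Hoeffding's inequality, at most $2^Ne^{-0.4Nv^2}$ words have the given $\omega$.
Their expected contribution to $Q$ is therefore at most $e^{M\Gamma+o(M)}$.

(ii) Suppose that $v^{K-3}>R/3$ and $\omega\ge K^{-3}$.
Then $\omega'=\min(\omega,1-\omega)=O(1/K)$, and at most $e^{NH(2\omega')}$ words have the given $\omega$.
At another polynomial cost we make the entries of $e$ independent.
The mean of $e^{-y_t(|e+Az'|-|e|)/2}$ then gives
\[
  \Prob(|e+Az'|=|e|)\le\exp\Bigl(-(1-B_t)\sum_\mu\theta_\mu+o(M)\Bigr).
\]
If $\omega<1/2$, then $\sum\theta_\mu=\Omega(MK\omega)$, whereas $H(2\omega)=O(\omega\ln K)$.
If $\omega>1/2$ and there are odd check degrees, then $\sum\theta_\mu=\Omega(M)$, whereas $H(2\omega')=o_K(1)$.
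Both contributions are negligible.
If all check degrees are even, complementing $z'$ leaves $Az'$ unchanged,
so we need only consider $\omega\le1/2$.

(iii) Suppose that $\omega<K^{-3}$.
Condition on $e$ and on which bit sockets lead to rows with $e_\mu=1$.
Let $J_i$ count these sockets at bit $i$.
Expose the edges of the support $T$ of $z'$ one at a time.
Let $X$ count those that reach a row with $e_\mu=0$ which has already been reached. Then
\[
  |e+Az'|-|e|\ge\sum_{i\in T}(C_i-2J_i)-2X .
\]
Each edge is counted by $X$ with conditional probability $O(K\omega)=O(K^{-2})$.
Hence $\E e^{2y_tX}\le(1+O(1/K))^{|T|}$.
The conditional mean of the contribution to $Q$ is at most
\[
  \prod_i\Bigl[1+(1+O(1/K))e^{-y_t(C_i-2J_i)}\Bigr]\le e^{(1+o_K(1))N\Lambda}\le e^{M\Gamma}.
\]
The first inequality holds with high probability.
It uses the law of large numbers for the $J_i$ and the bound $\ln(1+\kappa w)\le\kappa\ln(1+w)$ for $\kappa\ge1$.
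Markov's inequality completes the proof of the claim.

Next we improve the planted word.
Flip every bit with $J_i>C_i/2$ that has no repeated edge and shares no row with another bit satisfying this inequality.
Each flip lowers the energy by $2J_i-C_i$.
As $M\to\infty$, the neighbourhood of a bit is a tree with independent errors.
Given the errors on its own rows, each of its $O(K^2)$ neighbouring bits has a majority of errors
with probability exponentially small in $K$.
By the law of large numbers, with high probability
\[
  U/M\le D':=t-(1-o_K(1))RG=p+\frac Ry\bigl[\E g_C+(\varepsilon+o_K(1))\Lambda\bigr].
\]

Under the planted law, this inequality and the density bound $e^{o(M)}$ hold together with high probability.
So $U\le D'M$ has probability at least $e^{-o(M)}$ for a uniform source.
Exponential concentration of $U$ gives $\limsup D_M\le D'$.
Since $\varepsilon$ is arbitrary, the proposition follows. \qed

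\end{document}
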